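\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm,heightrounded]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\edge}{{\mathrm e}}
\newcommand{\vv}{{\mathrm v}}

\begin{document}

\title{A short proof of the multiplicity of prescribed mass solutions\\ for $L^2$-supercritical NLS on compact metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeanjean and Song proved that, for small mass, the mass-supercritical nonlinear Schr\"odinger equation on a compact metric graph has any given number of sign-changing solutions, besides a positive one of mountain pass type. We give a short proof of this theorem and of the accompanying bifurcation result. The sign-changing solutions are found, for every mass, by the direct method, applied to an eigenvalue regarded as a function of the potential. The positive solution comes from the ordinary mountain pass principle, because the energy turns out to satisfy the Palais--Smale condition on the whole constraint.
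\end{abstract}

\medskip
{\small\noindent\textbf{Key Words:} Prescribed mass; $L^2$-supercritical; compact metric graph; sign-changing solutions; eigenvalue optimization; Palais--Smale condition.}

\section{Introduction and main results}

In \cite{JS}, Jeanjean and Song considered the problem of finding many critical points of the energy
\begin{equation}\label{energy}
E(u,\G)=\frac12\int_\G|u'|^2dx-\frac1p\int_\G|u|^pdx,\qquad p>6,
\end{equation}
among the functions of prescribed mass
\begin{equation}\label{mass}
\int_\G|u|^2dx=\mu>0
\end{equation}
on a compact metric graph $\G$ of total length $\ell$. The constants $\pm\kappa_\mu$, with $\kappa_\mu:=(\mu/\ell)^{1/2}$, are always critical points, and one looks for others. As $p>6$, the energy is unbounded from below under \eqref{mass}, so the Lusternik--Schnirelmann argument used for $p<6$ in \cite{Dov} is not available.

The first non-constant solution is due to Chang, Jeanjean and Soave \cite{CJS}. It is positive, it lies at a mountain pass level, and it exists for
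\begin{equation}\label{mu1}
0<\mu<\mu_1:=\ell\left(\frac{\la_2(\G)}{p-2}\right)^{\frac2{p-2}},
\end{equation}
where $\la_2(\G)$ is the first positive eigenvalue of the Kirchhoff Laplacian. Their proof uses the monotonicity trick, Morse index estimates and a blow-up analysis. Jeanjean and Song quoted this result and added $j-1$ pairs of sign-changing solutions for $\mu$ below a threshold $\mu_j$. For this they built a linking structure, and they extended the Br\'ezis--Martin theorem in order to show that a constrained gradient flow preserves neighbourhoods of the cones of one-signed functions.

Other methods have appeared since. The closest work to the present one is that of Galant and Weth \cite{GW}, who obtained infinitely many sign-changing solutions for every mass, also for more general nonlinearities. Extending the action approach of \cite{DDGS}, they construct ground states on Nehari--Pankov sets, prove that their masses fill an interval as the frequency crosses a spectral gap, and then estimate this interval. On bounded domains, Song and Zou \cite{SZ} combine genus theory with invariant sets, and Wang and Chang \cite{WC} reach every mass through Galerkin approximation, penalization and Morse index bounds.

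The purpose of this paper is to prove all the theorems of \cite{JS} by elementary means, including the part quoted there from \cite{CJS}.

\subsection*{Basic notations and main result}

Throughout, $\G=(\mathcal E,\mathcal V)$ is a compact metric graph: it is connected and has finitely many edges $\edge\simeq[0,\ell_\edge]$, each of finite length. The space $H^1(\G)$ is made of the continuous real functions on $\G$ whose restriction to each edge is in $H^1$. It embeds compactly in $C(\G)$. We refer to \cite{BK} for this setting, and write $H^1_\mu(\G)$ for the set of $u\in H^1(\G)$ satisfying \eqref{mass}. A function $u\in H^1_\mu(\G)$ is a constrained critical point of $E(\cdot,\G)$ exactly when, for some $\la\in\R$,
\begin{equation}\label{nls}
\begin{cases}
-u''+\la u=|u|^{p-2}u&\text{on each }\edge\in\mathcal E,\\[1\jot]
\sum_{\edge\succ\vv}u_\edge'(\vv)=0&\text{at each }\vv\in\mathcal V,
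\end{cases}
\end{equation}
the sum being that of the outgoing derivatives at $\vv$.

\begin{theorem}\label{main}
Let $\G$ be a compact metric graph and $p>6$.
\begin{itemize}
\item[(i)] For every $\mu>0$, the functional $E(\cdot,\G)$ has infinitely many pairs $\pm u_2,\pm u_3,\dots$ of sign-changing critical points on $H^1_\mu(\G)$.
\item[(ii)] For $0<\mu<\mu_1$, it also has a pair $\pm u_1$ of non-constant critical points on $H^1_\mu(\G)$, where $u_1$ is positive and lies at a mountain pass level.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{main} gives \cite[Theorems 1.1 and 1.3]{JS} with the explicit threshold $\mu_j=\mu_1$ for all $j$. The thresholds of \cite{JS} are at most $\mu_1$ by construction, so no mass is lost. The statements themselves are known: (i) is contained in \cite[Theorem 1.1]{GW} and (ii) is \cite[Theorem 1.1]{CJS}. The contribution here is the proof.
\end{remark}

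For (i), we take the potential $V=|u|^{p-2}$ as the unknown. Let $\La_k(V)$ be the $k$-th eigenvalue of $-\frac{d^2}{dx^2}-V$ with Kirchhoff conditions. For a suitable constant $M$, we minimize
\begin{equation}\label{Phi}
\Phi(V):=\mu\La_k(V)+\frac1q\int_\G V^qdx,\qquad q:=\frac p{p-2},
\end{equation}
over the potentials $0\le V\le M$. This choice is suggested by the identity $-\frac2p|s|^p=\min_{V\ge0}\bigl(\frac1qV^q-Vs^2\bigr)$. At a minimizer, the $k$-th eigenfunction of mass $\mu$ solves \eqref{nls}, and it changes sign because $k\ge2$. Only the Courant--Fischer formula and weak compactness are needed. There is no flow, no topological argument and no study of the mass as a function of the frequency.

It is a known idea that optimizing a higher eigenvalue produces nodal solutions of a nonlinear equation. See Ammann and Humbert \cite{AH} for the Yamabe equation, Ilyasov and Valeev \cite{IV} for Sturm--Liouville operators, and Valeev \cite{Va} for related problems on graphs. The use of long spectral gaps, together with an ODE comparison of the $L^\infty$ and $L^2$ norms, to reach large masses is due to Galant and Weth \cite{GW}.

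For (ii), the difficulty addressed in \cite{CJS} is to find a bounded Palais--Smale sequence. We show in Proposition \ref{PS} that all Palais--Smale sequences are bounded. This seems to have gone unnoticed; in \cite[Remark 4.2]{JS} the Palais--Smale condition is regarded as lost. The proof uses the first integral of the ODE in \eqref{nls}. For exact solutions this is a familiar substitute for the Pohozaev identity, see for instance \cite{CGJT}. We observe that a corrected version of it is almost constant on each edge along a Palais--Smale sequence.

Finally, we recover \cite[Theorem 1.4]{JS}. As there, $\la^*\in\R$ is called a bifurcation point of \eqref{nls} if there are solutions $u_n\not\equiv0$, with multipliers $\la=\omega_n$, such that $u_n\to0$ in $H^1(\G)$ and $-\omega_n\to\la^*$.

\begin{theorem}\label{bif}
Let $\G$ be a compact metric graph and $p>6$. A real number is a bifurcation point of \eqref{nls} if and only if it is an eigenvalue of the Kirchhoff Laplacian on $\G$.
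\end{theorem}

Section \ref{secpre} collects the standard facts that we use. Section \ref{secmin} solves the minimization problem for $\Phi$, and Section \ref{secPS} establishes the Palais--Smale condition. Both theorems are proved in Section \ref{secproof}.

\vskip0.1in
\noindent{\bf Notations}
\begin{itemize}
\item $E(u)=E(u,\G)$. The norm of $L^r(\G)$ is $\|\cdot\|_r$ and that of $H^1(\G)$ is $\|u\|=(\|u'\|_2^2+\|u\|_2^2)^{1/2}$.
\item $\ell_0$ is the length of the shortest edge.
\item $0=\la_1(\G)<\la_2(\G)\le\cdots$ are the eigenvalues of the Kirchhoff Laplacian, with multiplicity.
\item $Q_V(u)=\int_\G(|u'|^2-Vu^2)\,dx$ for $V\in L^\infty(\G)$ and $u\in H^1(\G)$.
\end{itemize}

\section{Preliminary results}\label{secpre}

For $V\in L^\infty(\G)$, the operator associated with $Q_V$ has compact resolvent. Its eigenvalues are given by the Courant--Fischer formula
\begin{equation}\label{CF}
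\La_i(V)=\min_{\substack{X\subset H^1(\G)\\ \dim X=i}}\ \max_{\substack{u\in X\\ \|u\|_2=1}}Q_V(u),\qquad i\ge1.
\end{equation}
Since $\La_i(0)=\la_i(\G)$, it follows that
\begin{equation}\label{compare}
\la_i(\G)-\|V\|_\infty\le\La_i(V)\le\la_i(\G)\qquad\text{if }V\ge0.
\end{equation}

\begin{lemma}\label{gaps}
The differences $\la_k(\G)-\la_{k-1}(\G)$ are unbounded.
\end{lemma}

\begin{proof}
Dropping the continuity at the vertices can only lower the values in \eqref{CF}. For $V=0$ they then become the Neumann eigenvalues $(\pi m/\ell_\edge)^2$ of the separate edges, with $\edge\in\mathcal E$ and $m=0,1,\dots$ Counting those not exceeding $\la_k(\G)$ gives $k\le\#\mathcal E+\ell\sqrt{\la_k(\G)}/\pi$. Hence $\la_k(\G)/k\to\infty$.
\end{proof}

If $f$ is absolutely continuous on each edge, possibly with jumps at the vertices, then comparing $|f|$ with its mean on each edge gives
\begin{equation}\label{sup}
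\|f\|_\infty\le\ell_0^{-1}\|f\|_1+\|f'\|_1.
\end{equation}

A sequence $\{u_n\}\subset H^1_\mu(\G)$ is a (PS) sequence if $E(u_n)$ is bounded and the gradient $w_n$ of $E|_{H^1_\mu(\G)}$ at $u_n$ tends to $0$ in $H^1(\G)$. The tangent space at $u_n$ is $\{\varphi:\int_\G u_n\varphi\,dx=0\}$, so there are numbers $\omega_n$ such that
\begin{equation}\label{approx}
\int_\G\bigl(u_n'\varphi'+\omega_nu_n\varphi-|u_n|^{p-2}u_n\varphi\bigr)dx=\int_\G(w_n'\varphi'+w_n\varphi)\,dx,\qquad\forall\varphi\in H^1(\G).
\end{equation}

The only tool that we take from critical point theory is the textbook mountain pass principle, which holds for any $C^1$ functional on a complete connected Hilbert manifold. It is needed for the positive solution alone.

\begin{lemma}[{\cite[Theorem 3.2]{Gh}}]\label{MP}
Let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to H^1_\mu(\G)$ joining two given points $v_0$ and $v_1$, and assume that
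\[
c:=\inf_{\gamma\in\Gamma}\max_{[0,1]}E\circ\gamma>\max\{E(v_0),E(v_1)\}.
\]
If $\gamma_n\in\Gamma$ and $\max E\circ\gamma_n\to c$, then there is a (PS) sequence $\{u_n\}$ such that $E(u_n)\to c$ and the $H^1$ distance from $u_n$ to $\gamma_n([0,1])$ tends to $0$.
\end{lemma}

\section{Sign-changing critical points by minimization}\label{secmin}

\begin{proposition}\label{nodal}
Let $p>2$, $\mu>0$ and $M:=(6\mu/\ell_0)^{\frac{p-2}2}$. Assume that $k\ge2$ satisfies
\begin{equation}\label{hyp}
\la_k(\G)-\la_{k-1}(\G)\ge2M\qquad\text{and}\qquad\la_k(\G)\ge M+\ell_0^2M^2.
\end{equation}
Then \eqref{nls} has a sign-changing solution $u\in H^1_\mu(\G)$ with
\[
\la_k(\G)-M\le-\la\le\la_k(\G)\qquad\text{and}\qquad\|u'\|_2^2\le2\la_k(\G)\mu.
\]
\end{proposition}

\begin{proof}
Consider the functional $\Phi$ of \eqref{Phi} on $\K:=\{V\in L^\infty(\G):0\le V\le M\}$.

\vskip0.1in
\noindent{\bf Step 1:} $\Phi$ has a minimizer $V$ in $\K$.

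Let $\{V_n\}$ be a minimizing sequence. Since $\K$ is closed, bounded and convex in $L^q(\G)$, we may assume that $V_n\rightharpoonup V\in\K$ weakly in $L^q(\G)$. Let $f_{1,n},\dots,f_{k,n}$ be $L^2$-orthonormal eigenfunctions for $\La_1(V_n),\dots,\La_k(V_n)$. By \eqref{compare}, $\|f_{i,n}'\|_2^2\le\la_k(\G)+M$. Along a subsequence they therefore converge, weakly in $H^1(\G)$ and uniformly, to an orthonormal family $f_1,\dots,f_k$. For each unit vector $a\in\R^k$,
\[
Q_V\Bigl(\sum a_if_i\Bigr)\le\liminf_{n\to\infty}Q_{V_n}\Bigl(\sum a_if_{i,n}\Bigr)\le\liminf_{n\to\infty}\La_k(V_n).
\]
Thus $\La_k(V)\le\liminf\La_k(V_n)$ by \eqref{CF}. The $L^q$ norm is weakly lower semicontinuous too, so $V$ is a minimizer.

\medskip
Set $\sigma:=\La_k(V)$. By \eqref{compare} and \eqref{hyp},
\begin{equation}\label{sigma}
\La_{k-1}(V)<\la_k(\G)-M\le\sigma\le\la_k(\G),\qquad\sigma\ge\max\{M,\ell_0^2M^2\}.
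\end{equation}
Let $\psi_1,\dots,\psi_k$ be orthonormal eigenfunctions for $\La_1(V),\dots,\La_k(V)$, and let $u:=\sqrt\mu\,\psi_k$. Then $u\in H^1_\mu(\G)$ is of class $H^2$ on each edge, satisfies the Kirchhoff conditions, and solves
\begin{equation}\label{linear}
-u''=(\sigma+V)u.
\end{equation}
Integrating over $\G$ gives $\int_\G(\sigma+V)u\,dx=0$. As $\sigma+V>0$, the function $u$ changes sign.

\vskip0.1in
\noindent{\bf Step 2:} $V$ coincides with $W:=\min\{M,|u|^{p-2}\}$.

For $0<t<1$ let $V_t:=V+t(W-V)\in\K$, and let $u_t$ maximize $Q_{V_t}$ on the compact set $S:=\operatorname{span}\{\psi_1,\dots,\psi_k\}\cap H^1_\mu(\G)$. By \eqref{CF}, and since $Q_V\le\mu\sigma$ on $S$,
\[
\mu\La_k(V_t)\le Q_{V_t}(u_t)\le\mu\La_k(V)-t\int_\G(W-V)u_t^2\,dx.
\]
Any limit point of $u_t$ as $t\to0$ maximizes $Q_V$ on $S$, and so equals $\pm u$ because $\La_{k-1}(V)<\sigma$. Hence $u_t^2\to u^2$ uniformly, and the minimality of $V$ yields
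\[
0\le\limsup_{t\to0^+}\frac{\Phi(V_t)-\Phi(V)}t\le\int_\G\bigl(V^{\frac2{p-2}}-u^2\bigr)(W-V)\,dx.
\]
Where $V<W$, we have $V<|u|^{p-2}$. Where $V>W$, we have $W<M$, and so $V>W=|u|^{p-2}$. The last integrand is negative in both cases. Therefore $V=W$ almost everywhere.

\vskip0.1in
\noindent{\bf Step 3:} $|u|^{p-2}\le M$.

By \eqref{linear} and \eqref{sigma}, $\|u'\|_2^2\le(\sigma+M)\mu\le2\sigma\mu$. So the function $R:=u^2+|u'|^2/\sigma$ satisfies $\|R\|_1\le3\mu$. On each edge, again by \eqref{linear} and \eqref{sigma},
\[
|R'|=\frac{2V|uu'|}{\sigma}\le\frac M{\sqrt\sigma}\,R\le\frac R{\ell_0}.
\]
Now \eqref{sup} gives $u^2\le\|R\|_\infty\le6\mu/\ell_0$, which is the claim.

\medskip
Steps 2 and 3 show that $V=|u|^{p-2}$. Thus \eqref{linear} is the equation in \eqref{nls} with $\la=-\sigma$. The stated bounds follow from \eqref{sigma} and from $\|u'\|_2^2\le2\sigma\mu$.
\end{proof}

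\section{The Palais--Smale condition}\label{secPS}

\begin{proposition}\label{PS}
Let $p>6$ and $\mu>0$. Every (PS) sequence of $E$ on $H^1_\mu(\G)$ has a subsequence converging in $H^1(\G)$.
\end{proposition}

\begin{proof}
Suppose first that $\{u_n\}$ is bounded; this case is standard, cf.\ \cite{Dov}. Taking $\varphi=u_n$ in \eqref{approx} shows that $\{\omega_n\}$ is bounded. Along a subsequence, $u_n\to u$ weakly in $H^1(\G)$ and uniformly. Taking $\varphi=u_n-u$ gives $\int_\G u_n'(u_n-u)'dx\to0$, so the convergence is strong.

It remains to exclude that $T:=\|u_n'\|_2^2\to\infty$ along a subsequence. Assume that this happens. We drop the index $n$, and denote by $C$ various constants independent of $n$. The bound on the energy, and then \eqref{approx} with $\varphi=u$, give
\begin{equation}\label{sizes}
\frac1p\|u\|_p^p=\frac T2+O(1),\qquad\omega\mu=\frac{p-2}2\,T+o(T).
\end{equation}
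In particular $T/C\le\omega\le CT$ for large $n$. Define
\[
z:=u'-w',\qquad g:=|u|^{p-2}u-\omega u,\qquad H:=\frac12z^2+\frac1p|u|^p-\frac\omega2u^2.
\]
Since $\|z\|_2^2=T+o(T)$, we get from \eqref{sizes} that $\|H\|_1\le CT$ and
\begin{equation}\label{mean}
\int_\G H\,dx=-\frac{p-6}4\,T+o(T).
\end{equation}
We shall contradict this by proving that $H\ge-o(T)$ uniformly on $\G$.

\vskip0.1in
\noindent{\bf Step 1:} The oscillation of $H$ on each edge is $o(T)$.

By \eqref{approx}, $z'=-g-w$ weakly on each edge. So $H$ is absolutely continuous on each edge, with
\[
H'=zz'+gu'=gw'-zw.
\]
Let $\delta:=\|H'\|_1<\infty$. By \eqref{sup}, $\|H\|_\infty\le C(T+\delta)$. The definition of $H$ gives $|u|^p\le p\|H\|_\infty+\frac p2\omega u^2$. Dividing by $|u|$ at the points where $|u|\ge1$, we obtain
\[
|u|^{p-1}\le1+p\|H\|_\infty+\frac p2\,\omega|u|\qquad\text{on }\G.
\]
As $\|u\|_2^2=\mu$, it follows that $\|g\|_2\le C(T+\delta)$. Hence
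\[
\delta\le\|g\|_2\|w'\|_2+\|z\|_2\|w\|_2\le C(T+\delta)\|w\|.
\]
Since $\|w\|\to0$, this gives $\delta=o(T)$.

\vskip0.1in
\noindent{\bf Step 2:} Each edge contains a point where $H\ge-o(T)$.

Given an edge $\edge$, fix a smooth $\varphi\ge0$ supported in its interior, with $\int_\G\varphi\,dx=1$. By the mean value theorem, $\int_\G u\varphi\,dx=u(x_\edge)$ for some $x_\edge\in\edge$, depending on $n$. By \eqref{approx}, H\"older's inequality and \eqref{sizes},
\[
\omega|u(x_\edge)|\le C\bigl(\|u\|_p^{p-1}+\|u'\|_2+\|w\|\bigr)=o(T).
\]
Therefore $u(x_\edge)\to0$, and $H(x_\edge)\ge-\frac\omega2u(x_\edge)^2=-o(T)$.

\medskip
The two steps give $\int_\G H\,dx\ge-o(T)$. This is incompatible with \eqref{mean} because $p>6$.
\end{proof}

\section{Multiplicity of critical points and bifurcation}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $\mu>0$. By Lemma \ref{gaps}, infinitely many $k$ satisfy \eqref{hyp}. Proposition \ref{nodal} then provides sign-changing solutions in $H^1_\mu(\G)$ whose multipliers tend to $-\infty$. A nonzero solution $u$ determines its multiplier, and $-u$ is a solution with the same multiplier. So there are infinitely many distinct pairs.

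\medskip
(ii) We first check, as in \cite{CDS,CJS}, that $\kappa:=\kappa_\mu$ is a strict local minimizer. The condition $\mu<\mu_1$ means that $\theta:=(p-2)\kappa^{p-2}/\la_2(\G)<1$. Let $\kappa+h\in H^1_\mu(\G)$ with $\|h\|$ small. The constraint reads $2\kappa\int_\G h\,dx=-\|h\|_2^2$, so Taylor's formula gives
\[
E(\kappa+h)-E(\kappa)=\frac12\|h'\|_2^2-\frac{p-2}2\kappa^{p-2}\|h\|_2^2+O(\|h\|^3).
\]
Moreover, the Poincar\'e inequality gives
\[
\|h\|_2^2\le\frac{\|h'\|_2^2}{\la_2(\G)}+\frac1\ell\Bigl(\int_\G h\,dx\Bigr)^2=\frac{\|h'\|_2^2}{\la_2(\G)}+O(\|h\|^4).
\]
Hence $\|h\|\le C\|h'\|_2$ and $E(\kappa+h)-E(\kappa)\ge\frac{1-\theta}2\|h'\|_2^2-C\|h\|^3$. So there are $a,r>0$ such that
\begin{equation}\label{well}
E(u)\ge E(\kappa)+a\|u-\kappa\|^2\qquad\text{for }u\in H^1_\mu(\G),\ \|u-\kappa\|\le r.
\end{equation}

Next, take $\zeta\ge0$ in $H^1_\mu(\G)$ supported inside an edge. For $t\ge1$, the function $t^{1/2}\zeta(tx)$ on that edge, extended by zero, has mass $\mu$ and energy $\frac12t^2\|\zeta'\|_2^2-\frac1pt^{(p-2)/2}\|\zeta\|_p^p$. This tends to $-\infty$ as $t\to\infty$. We can thus fix $v_1\ge0$ in $H^1_\mu(\G)$ with $E(v_1)<E(\kappa)$. Define $\Gamma$ and $c$ as in Lemma \ref{MP}, with $v_0=\kappa$. By \eqref{well}, $\|v_1-\kappa\|>r$, and so $c\ge E(\kappa)+ar^2$.

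The map $u\mapsto|u|$ is continuous on $H^1_\mu(\G)$, preserves $E$ and fixes $v_0$ and $v_1$. We may therefore apply Lemma \ref{MP} with paths $\gamma_n$ made of nonnegative functions. By Proposition \ref{PS}, the resulting sequence has a subsequence converging to a critical point $u_1\ge0$ with $E(u_1)=c$. It is not constant, since $c>E(\kappa)$.

Finally, suppose that $u_1(x_0)=0$. The outgoing derivatives of $u_1$ at $x_0$ are nonnegative and have sum zero, so they all vanish. By uniqueness for the Cauchy problem, $u_1\equiv0$ on every edge containing $x_0$. The zero set of $u_1$ is thus open and closed. As $\G$ is connected and $\mu>0$, this set is empty, and $u_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bif}]
If $u\not\equiv0$ solves \eqref{nls}, then $-\la=\La_i(|u|^{p-2})$ for some $i$. By \eqref{compare}, $-\la$ is within $\|u\|_\infty^{p-2}$ of the closed set $\{\la_i(\G):i\ge1\}$. Since $\|u\|_\infty\le C\|u\|$, every bifurcation point belongs to this set.

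Conversely, the constants $u=\varepsilon$ with $\la=\varepsilon^{p-2}$ and $\varepsilon\to0^+$ show that $\la_1(\G)=0$ is a bifurcation point. Any other eigenvalue can be written as $\la_k(\G)$ with $k\ge2$ and $\la_{k-1}(\G)<\la_k(\G)$. As $\mu\to0^+$ we have $M\to0$, so \eqref{hyp} holds for all small $\mu$. The solutions given by Proposition \ref{nodal} satisfy $-\la\to\la_k(\G)$ and $\|u\|^2\le(1+2\la_k(\G))\mu\to0$.
\end{proof}

\end{document}
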